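\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{fullpage}
\usepackage[colorlinks=true, allcolors=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ee}{\mathrm{e}}
\renewcommand{\epsilon}{\varepsilon}

\title{Short proofs for matchings in low dimension and the Fastest Mixing Markov Chain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a graph of maximum degree $\Delta$. Jain, Pham, and Vuong, and independently Kwok, Lau, and Tung, related the best spectral gap $\gamma^*(G)$ of a symmetric Markov chain on $G$ to the vertex conductance $\Psi^*(G)$:
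\[\Psi^*(G)^2/\log\Delta \lesssim \gamma^*(G) \lesssim \Psi^*(G).\]
We give a short proof from first principles, with no duality, no dimension reduction, and no randomness. We minimise an explicit smooth function and read the chain off the second derivative test.

We also reprove the dimension reduction theorem for matchings on which the argument of Jain, Pham, and Vuong rests. One chain of norm inequalities reduces it to the concentration of the length of a single vector, and gives a slightly better bound on the dimension.
\end{abstract}

\maketitle

\section{Introduction}

Let $G=(V,E)$ be a simple graph with $n$ vertices and maximum degree $\Delta\geq 1$. A map $f:V\to\R^n$ and an exponent $q\geq 1$ give each edge the weight $w(\{u,v\})=\|f(u)-f(v)\|^q$, where $\|\cdot\|$ is the Euclidean norm. For a $d\times n$ matrix $\Pi$, we write $w_\Pi$ for the weights obtained in the same way from $\Pi f$.

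A fractional matching assigns numbers $h(e)\in[0,1]$ to the edges, with total at most $1$ at each vertex. It is a matching if all of these numbers are integers. Put $w(h):=\sum_{e}h(e)w(e)$, and let $\nu_{\mathrm{int}}(w)$ and $\nu_{\mathrm{frac}}(w)$ be the maxima of $w(h)$ over matchings and over fractional matchings.

Jain, Pham, and Vuong \cite{JPV} proved that both maxima survive a random projection to a dimension independent of $n$, and deduced a Cheeger-type inequality for the Fastest Mixing Markov Chain. This note gives simpler proofs of both theorems. We obtain the first in the following form.

\begin{theorem}[cf.~{\cite[Theorem~1.1]{JPV}}]
\label{thm:matching}
Given $K>0$, there is $C=C(K)\geq 3$ with the following property. Let $G,f,q$ be as above, let $0<\epsilon\leq 1$, and suppose that
\[d\geq C(q+\log\Delta)/\epsilon^2.\]
Let $\Pi$ be a $d\times n$ matrix with i.i.d.~entries of mean $0$, variance $1/d$, and sub-Gaussian norm at most $K/\sqrt d$. Then, with probability at least $1-\exp(-\epsilon^2d/C)$,
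\[\ee^{-\epsilon q}\,\nu(w)\leq\nu(w_\Pi)\leq \ee^{\epsilon q}\,\nu(w)\qquad\text{for both }\nu=\nu_{\mathrm{int}}\text{ and }\nu=\nu_{\mathrm{frac}}.\]
\end{theorem}

\begin{remark}
The statement in \cite{JPV} assumes $\epsilon<1/10$ and $d\geq C'q\log(\Delta/\epsilon q)/\epsilon^2$, and has failure probability $\exp(-\epsilon^2d/\sqrt{C'})$. As usual, the logarithm there is to be read as $\Lambda:=\max\{1,\log(\Delta/(\epsilon q))\}$.\footnote{Some such convention is needed. Otherwise a single edge with $q=1/\epsilon$ would allow $d=1$, whereas a row of random signs multiplies the length of $(1,1)$ by $0$ or $\sqrt2$.} Since $q+\log\Delta\leq 2q+\Lambda\leq 3q\Lambda$, Theorem~\ref{thm:matching} implies that statement with $C'=C^2$. It also removes the term $\log(1/\epsilon)$, and replaces the product of $q$ and $\log\Delta$ by their sum.
\end{remark}

\subsection{The Fastest Mixing Markov Chain}
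Boyd, Diaconis, and Xiao \cite{BDX} asked how quickly a symmetric Markov chain can mix if it may only move along the edges of $G$. Let $\mathcal M(G)$ consist of the symmetric stochastic $V\times V$ matrices $P$ with $P_{uv}=0$ whenever $u\neq v$ and $\{u,v\}\notin E$. Write $1=\lambda_1(P)\geq\dots\geq\lambda_n(P)$ for the eigenvalues of such a matrix.

\begin{definition}[Optimal spectral gap]
Set $\gamma(P):=1-\max_{i\geq2}|\lambda_i(P)|$ and
\[\gamma^*(G):=\max_{P\in\mathcal M(G)}\gamma(P).\]
\end{definition}

\begin{definition}[Vertex conductance]
For $S\subseteq V$, let $\partial S$ be the set of vertices outside $S$ with a neighbour in $S$. Set
\[\Psi^*(G):=\min_{0<|S|\leq n/2}|\partial S|/|S|.\]
\end{definition}

The bound $\gamma^*(G)\lesssim\Psi^*(G)$ is due to Roch \cite{Roch}. Olesker-Taylor and Zanetti \cite{OTZ} proved the partial converse $\gamma^*(G)\gtrsim\Psi^*(G)^2/\log n$ and asked whether $\log\Delta$ could take the place of $\log n$. This was confirmed in \cite{JPV} and, independently, by Kwok, Lau, and Tung \cite{KLT}.

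\begin{theorem}[\cite{JPV,KLT}]
\label{thm:FMMC}
With $k:=\lceil\log_2(\Delta+2)\rceil$, we have
\[\frac{\Psi^*(G)^2}{2048\,k}\leq\gamma^*(G)\leq2\Psi^*(G).\]
\end{theorem}

\begin{remark}
Examples in \cite{KLT} show that the logarithmic loss is necessary. That paper also treats non-uniform stationary distributions. Our proof covers these as well; see the end of Section~\ref{sec:FMMC}.
\end{remark}

\subsection{Earlier proofs}
The proofs of Theorem~\ref{thm:FMMC} known to us all follow the three steps of \cite{OTZ}. First, semidefinite duality \cite{Roch} expresses the optimal gap as a minimum over embeddings of $V$ in $\R^n$. Second, the embedding is reduced to one dimension. For this, \cite{JPV} uses Theorem~\ref{thm:matching} and LP duality, while \cite{KLT} passes to an auxiliary program over orientations of $G$ and applies the Gaussian projection argument of Louis, Raghavendra, and Vempala \cite{LRV}. Third, a sweep over level sets produces a set with small boundary. The same scheme underlies the extensions of Lau, Tung, and Wang \cite{LTW}, and the refinements of Spalding-Jamieson for special graph classes \cite{SJ25} and for very large degrees \cite{SJ26}.

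Our proof dispenses with the first two steps, and does not use Theorem~\ref{thm:matching}. The sweep shows that a certain function has a minimum, and the second derivative test at that minimum is already the required Poincar\'e inequality. To our knowledge this argument is new, though its ingredients are not. The sweep (Lemma~\ref{lem:sweep}) is a variant of those in \cite{BHT,KLT}. Similar formulations appear in \cite{SJ25}, in terms of intersecting balls, and in \cite{LTW}, in terms of two shifted orderings. Replacing a maximum of $\Delta$ terms by an $\ell_p$ norm with $p\asymp\log\Delta$, whose square has second derivative $O(p)$, is the device behind Nemirovski's inequality (see \cite{DGVW}). The earlier proofs also give an efficient algorithm for finding a set with small boundary, which we do not pursue.

For Theorem~\ref{thm:matching}, we keep the observation from \cite{JPV} that the total weight of $G$ is $O(\Delta)$ times its matching number. The proof there sorts edges into heavy and light ones, estimates their contributions by truncated moments and tail bounds, and argues separately for the two inequalities. Here all of this is replaced by the single line \eqref{eqn:norms}.

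\section{Proof of Theorem~\ref{thm:matching}}
\label{sec:matching}

The only fact we need about $\Pi$ is the textbook estimate for one fixed vector.

\begin{lemma}[see {\cite[Theorem~3.1.1]{Ver}}]
\label{lem:vector}
There is $L=L(K)\geq1$ such that, for every unit vector $x\in\R^n$ and every $p\geq1$,
\[\E\,\bigl|\|\Pi x\|-1\bigr|^p\leq\bigl(L\sqrt{p/d}\bigr)^p.\]
\end{lemma}

Indeed, the coordinates of $\sqrt d\,\Pi x$ are independent, with second moment $1$ and sub-Gaussian norm $O(K)$ \cite[Proposition~2.6.1]{Ver}. The cited theorem says that the length of such a vector differs from $\sqrt d$ by a variable of sub-Gaussian norm $O(K^2)$. The $L^p$ norm of this variable is therefore $O(K^2\sqrt p)$ \cite[Proposition~2.5.2]{Ver}.

\begin{proof}[Proof of Theorem~\ref{thm:matching}]
The idea is that one random variable bounds the error of every matching at once. Take $C:=108L^2$ and $p:=3\epsilon^2d/C$, so that
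\[p\geq3(q+\log\Delta)\qquad\text{and}\qquad L\sqrt{p/d}=\epsilon/6.\]
Fix $\nu\in\{\nu_{\mathrm{int}},\nu_{\mathrm{frac}}\}$, and let $h$ range over matchings or fractional matchings accordingly. If $\nu(w)=0$, then $w=w_\Pi=0$. Otherwise, rescale $f$ so that $\nu(w)=1$. Greedy edge colouring splits $E$ into fewer than $2\Delta$ matchings, so $\sum_ew(e)\leq2\Delta$.

For $e=\{u,v\}$, let $X(e):=\|\Pi f(u)-\Pi f(v)\|/\|f(u)-f(v)\|$, with $X(e):=1$ if $f(u)=f(v)$. Thus $w_\Pi=wX^q$. Regard $w$ and the product $hw$ as measures on $E$. Then
\begin{equation}
\label{eqn:norms}
\bigl|w_\Pi(h)^{1/q}-w(h)^{1/q}\bigr|\leq\|X-1\|_{L^q(hw)}\leq\|X-1\|_{L^p(hw)}\leq\|X-1\|_{L^p(w)}=:Z.
\end{equation}
The first step is the triangle inequality in $L^q(hw)$. The second holds because $p\geq q$ and $hw$ has mass at most $1$, and the third because $h\leq1$. Since $Z$ does not depend on $h$, maximising over $h$ gives $|\nu(w_\Pi)^{1/q}-1|\leq Z$.

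By Lemma~\ref{lem:vector},
\[\E Z^p=\sum_ew(e)\,\E|X(e)-1|^p\leq2\Delta(\epsilon/6)^p,\]
so Markov's inequality gives $\mathbb P[Z>\epsilon/2]\leq2\Delta\,3^{-p}$. When $Z\leq\epsilon/2$, we have
\[\ee^{-\epsilon}\leq1-\epsilon/2\leq\nu(w_\Pi)^{1/q}\leq1+\epsilon/2\leq\ee^{\epsilon},\]
as required. Summed over the two choices of $\nu$, the failure probability is at most $4\Delta\ee^{-p}$. As $\log(4\Delta)\leq2p/3$, this is at most $\ee^{-p/3}=\exp(-\epsilon^2d/C)$.
\end{proof}

\section{Constructing a fast chain: Proof of Theorem~\ref{thm:FMMC}}
\label{sec:FMMC}

Write $\Psi=\Psi^*(G)$. Any set of size $\lfloor n/2\rfloor$ shows that $\Psi\leq2$. Recall the Rayleigh formula: for $P\in\mathcal M(G)$,
\begin{equation}
\label{eqn:rayleigh}
1-\lambda_2(P)=\min\Biggl\{\frac{\sum_{\{u,v\}\in E}P_{uv}(z_u-z_v)^2}{\|z\|^2}\ :\ 0\neq z\in\R^V,\ \sum_vz_v=0\Biggr\}.
\end{equation}

Expansion enters through the following lemma. It says that if adjacent vertices are given intersecting intervals $[x_v-r_v,x_v+r_v]$, then the radii cannot be too small compared with the spread of the centres.

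\begin{lemma}
\label{lem:sweep}
Let $x\in\R^V$ and $r\in\R_{\geq0}^V$ satisfy $\sum_vx_v=0$ and $|x_u-x_v|\leq r_u+r_v$ for all $\{u,v\}\in E$. Then $\|r\|^2\geq\Psi^2\|x\|^2/128$.
\end{lemma}

\begin{proof}
Subtract a median from $x$ to obtain $y$. Since $x$ has mean zero, $\|y\|\geq\|x\|$. After changing the signs of $x$ and $y$ if necessary, the positive part of $y$ satisfies $\|y_+\|^2\geq\|x\|^2/2$.

For $t>0$, the set $S=\{v:y_v-r_v>t\}$ has at most $n/2$ elements. By hypothesis, every $u\in S\cup\partial S$ has $y_u+r_u>t$. Hence
\[(1+\Psi)\,|\{v:y_v-r_v>t\}|\leq|\{v:y_v+r_v>t\}|.\]
Integrate against $2t\,dt$ over $t>0$ and take square roots. With $\alpha:=\sqrt{1+\Psi}$, this gives the middle inequality in
\[\alpha(\|y_+\|-\|r\|)\leq\alpha\|(y-r)_+\|\leq\|(y+r)_+\|\leq\|y_+\|+\|r\|,\]
and the outer ones follow from the triangle inequality. Thus $(\alpha-1)\|y_+\|\leq(\alpha+1)\|r\|$. Multiplying by $\alpha+1$ and using $\alpha\leq\sqrt3$, we get $\Psi\|y_+\|\leq8\|r\|$, which proves the lemma.
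\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:FMMC}]
For the upper bound, let $S$ attain $\Psi$ and put $z=\mathbf 1_S-|S|/n$ in \eqref{eqn:rayleigh}. The numerator is $\sum_{v\in\partial S}\sum_{u\in S}P_{vu}\leq|\partial S|$ and the denominator is at least $|S|/2$. So $\gamma(P)\leq2\Psi$ for every $P\in\mathcal M(G)$.

For the lower bound, we may assume that $\beta:=\Psi^2/256$ is positive. We use one real variable for each vertex and one for each edge. On the space $W:=\{x\in\R^{V\cup E}:\sum_{v\in V}x_v=0\}$, define the smooth functions
\[r_v(x):=\Bigl(1+\sum_{e\ni v}(x_e-x_v)^{2k}\Bigr)^{1/(2k)},\qquad F(x):=\sum_{v\in V}r_v(x)^2-\beta\sum_{v\in V}x_v^2.\]

\smallskip
\emph{Step 1: $F$ attains its minimum.} We have $|x_e-x_v|\leq r_v(x)$ whenever $v\in e$, and so $|x_u-x_v|\leq r_u(x)+r_v(x)$ on every edge. Lemma~\ref{lem:sweep} gives $\sum_vr_v(x)^2\geq2\beta\sum_vx_v^2$, whence
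\[F(x)\geq\frac12\sum_vr_v(x)^2\geq\beta\sum_vx_v^2.\]
An upper bound on $F(x)$ therefore bounds every $|x_v|$ and $r_v(x)$, and then every $|x_e|$. By compactness, $F$ has a minimiser in $W$. From now on, $x$ denotes such a minimiser.

\smallskip
\emph{Step 2: the second derivative test.} For $v\in e$, set
\[c_{v,e}:=\Bigl(\frac{x_e-x_v}{r_v(x)}\Bigr)^{2k-2}\geq0.\]
Fix $z\in W$ and $v\in V$, and consider the polynomial $s(t):=r_v(x+tz)^{2k}\geq1$. Since $s\mapsto s^{1/k}$ is concave, the chain rule gives
\[\frac{d^2}{dt^2}\Big|_{t=0}r_v(x+tz)^2\leq\frac1k\,s(0)^{1/k-1}s''(0)=(4k-2)\sum_{e\ni v}c_{v,e}(z_e-z_v)^2.\]
The second derivative of $F(x+tz)$ at $t=0$ is non-negative. Summing over $v$, we conclude that
\begin{equation}
\label{eqn:hessian}
\beta\sum_{v\in V}z_v^2\leq2k\sum_{v\in V}\sum_{e\ni v}c_{v,e}(z_e-z_v)^2\qquad\text{for all }z\in W.
\end{equation}

\smallskip
\emph{Step 3: the chain.} By H\"older's inequality and the choice of $k$, every vertex $v$ satisfies
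\[\sum_{e\ni v}c_{v,e}\leq\Delta^{1/k}\Bigl(\sum_{e\ni v}\frac{(x_e-x_v)^{2k}}{r_v(x)^{2k}}\Bigr)^{1-1/k}\leq\Delta^{1/k}\leq2.\]
Consequently, the rule
\[P_{uv}:=\tfrac14\min\{c_{u,e},c_{v,e}\}\qquad\text{for }e=\{u,v\}\in E\]
determines a matrix $P\in\mathcal M(G)$ whose diagonal entries are at least $1/2$. As $2P-I$ is stochastic, $P$ has no negative eigenvalues, and $\gamma(P)=1-\lambda_2(P)$.

Let $z\in\R^V$ have sum zero. For each edge $e=\{u,v\}$, labelled so that $c_{u,e}\geq c_{v,e}$, put $z_e:=z_u$. This extends $z$ to an element of $W$, and $e$ contributes exactly $c_{v,e}(z_u-z_v)^2=4P_{uv}(z_u-z_v)^2$ to the double sum in \eqref{eqn:hessian}. Therefore
\[\beta\sum_{v\in V}z_v^2\leq8k\sum_{\{u,v\}\in E}P_{uv}(z_u-z_v)^2.\]
By \eqref{eqn:rayleigh}, $\gamma(P)\geq\beta/(8k)=\Psi^2/(2048k)$.
\end{proof}

\begin{remark}
To obtain the weighted theorem of \cite{KLT}, let $\pi$ be a positive probability measure on $V$, and let $\Psi$ be the smaller of $1$ and $\min_{0<\pi(S)\leq1/2}\pi(\partial S)/\pi(S)$. Weight all sums over vertices by $\pi$, including those defining cardinalities, medians, and norms. Lemma~\ref{lem:sweep} and Steps 1 and 2 are otherwise unchanged. In Step 3, use the Metropolis rule
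\[\pi(u)P_{uv}:=\tfrac14\min\{\pi(u)c_{u,e},\,\pi(v)c_{v,e}\},\]
and let $z_e$ copy the endpoint at which $\pi(\cdot)c_{\cdot,e}$ is larger. The chain $P$ is reversible with respect to $\pi$, and the Rayleigh formula with edge weights $\pi(u)P_{uv}$ again gives $\gamma(P)\geq\Psi^2/(2048k)$.
\end{remark}

\end{document}
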